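\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rk}{\operatorname{rank}_{\Q}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
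\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Non-Obvious Divergent Trajectories]{A Short Proof of the Existence of
Non-Obvious Divergent Trajectories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Tamam on a conjecture of Weiss. For an
arithmetic quotient $G/\Gamma$ with $G$ almost $\Q$-simple, it says that a
connected $\R$-diagonalizable subgroup $A$ with $0<\dim A<\rk G$ has divergent
trajectories which no rational vectors account for. One identity for the Killing
form replaces the highest weight theory of the original argument, and the
trajectory is constructed directly. For general semisimple $G$ the proof works
under a hypothesis that is also necessary.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $G$ is the group of real points of a connected semisimple $\Q$-group,
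and $\Gamma$ is an arithmetic subgroup of it. We are interested in how the orbits
of a closed subgroup $A\subset G$ can escape to infinity in $G/\Gamma$. The
question comes from Diophantine approximation, where, by work of Dani \cite{D},
escaping orbits encode singular systems of linear forms.

Call $Ag\Gamma$ \textbf{divergent} when the orbit map $A\to G/\Gamma$ is proper.
Following Weiss \cite{W1}, call the divergence \textbf{obvious} when every
unbounded sequence in $A$ has a subsequence $(a_k)$ with
\[
\varrho(a_kg)v\to0
\]
for some $\Q$-representation $\varrho:G\to\GL(V)$ and some nonzero $v\in V(\Q)$.

Fix a maximal $\R$-split torus $T$. From now on $A=\exp\fa$ is a connected
subgroup of $T$, not necessarily algebraic. (The results pass at once to finite
extensions of such groups.) Weiss predicted the following.

\begin{conj}[{\cite[Conjecture 4.11(C)]{W1}}]\label{conj}
Whenever $0<\dim A<\rk G$, some trajectory of $A$ in $G/\Gamma$ diverges in a
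non-obvious way.
\end{conj}

By a \textbf{$\Q$-factor} of $G$ we mean any connected normal algebraic
$\Q$-subgroup, $G$ included. The minimal non-trivial ones, $G_1,\dots,G_\ell$, are
the \textbf{almost $\Q$-simple} factors, and every $\Q$-factor is an almost direct
product of some of them. Tamam \cite{T} proved Conjecture \ref{conj} for $\ell=1$,
and observed that for $\ell>1$ the position of $A$ relative to the factors
matters. This is already visible for divergence alone.

\begin{thm}[{\cite[Theorem 1.2]{T}}]\label{thm:div}
A non-trivial $A$ has a divergent trajectory in $G/\Gamma$ exactly when
\begin{equation}\label{eq:main}
\dim(A\cap L)\le\rk L\qquad\text{for every $\Q$-factor $L$ of $G$.}
\end{equation}
\end{thm}

Our purpose is to give a short proof of the main theorem of \cite{T}, in the
following sharp form.

\begin{thm}\label{thm:main}
Let $N$ be the smallest $\Q$-factor containing $A$. If \eqref{eq:main} holds and
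$\dim A<\rk N$, then $A$ has a non-obvious divergent trajectory in $G/\Gamma$.
Otherwise it has none.
\end{thm}

What we prove is the existence statement. The last sentence follows from theorems
of Weiss \cite{W2} and Solan and Tamam \cite{ST}, which the existence proof does
not use.

Let $d_i$ be the dimension of the projection of $\fa$ to the Lie algebra of $G_i$.
Then $\dim(A\cap L)\le\sum_{G_i\subset L}d_i$, and $G_i\subset N$ whenever
$d_i>0$. So Theorem \ref{thm:main} contains Tamam's result.

\begin{cor}\label{cor}
If $d_i\le\rk G_i$ for all $i$, and $0<d_j<\rk G_j$ for some $j$, then $A$ has a
non-obvious divergent trajectory. In particular, Conjecture \ref{conj} is true
for almost $\Q$-simple $G$.
\end{cor}

\begin{rem}
The abstract of \cite{T} speaks of projections, as in Corollary \ref{cor}. The
statement \cite[Theorem 1.3]{T} uses intersections: it assumes \eqref{eq:main} and
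$0<\dim(A\cap L)<\rk L$ for some factor $L$. Its reduction to almost $\Q$-simple
groups takes $A=\prod_i(A\cap G_i)^\circ$ and $L=G_j$, and then the two
formulations agree.

Without some such restriction the version with intersections is false. Take
$G=G_1\times\SL_3(\R)$, with $G_1$ a $\Q$-anisotropic form of $\SL_2(\R)$. Write
$T=T_1\times T_2$, and let $A$ be the graph of a non-trivial continuous
homomorphism $T_2^\circ\to T_1^\circ$. Then \eqref{eq:main} holds and
$\dim(A\cap\SL_3(\R))=1<2$. But $\dim A=2=\rk G$, so all divergent trajectories
are obvious by \cite[Theorem 1.3]{ST}. Since Theorem \ref{thm:main} is an exact
criterion, it covers every case in which the conclusion of \cite[Theorem 1.3]{T}
is true.
\end{rem}

Before \cite{T}, existence results were known for one-parameter groups
\cite{D,W1} and for certain diagonal subgroups of $\SL_n(\R)$
\cite[Corollary 4.14]{W1}. All of these, and \cite{T}, rest on a construction by
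nested neighborhoods which is due to Khintchine \cite{Kh} and was developed by
Cassels \cite{C}, Dani and Weiss. So does our proof. Versions of the construction
that avoid countably many analytic submanifolds appear in \cite{KMW,KMWW}.

We also keep two ideas of Tamam. One is to improve the position of $A$ by a Weyl
reflection. The other is to use the two opposite unipotent groups determined by a
direction orthogonal to $A$, together with small perturbations of that direction.
Detecting divergence by rational subspaces of the Lie algebra is familiar from
Tomanov and Weiss \cite{TW}, and summation by parts along a weight filtration is a
standard device of geometric invariant theory.

\subsection{Overview of the paper}
In \S\ref{sec:split} we conjugate $A$ so that it projects injectively to a maximal
$\Q$-split torus. The reflection needed for this exists because two opposite
unipotent radicals generate an ideal. This replaces the argument with words of
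minimal length in \cite[\S2]{T}.

In \S\ref{sec:subspaces} we show that $A$ diverges uniformly along rational cosets
of two opposite unipotent groups. The reason is the identity \eqref{eq:abel}. It
does the work of the fundamental weights, the strongly rational representations
and the rational approximation in \cite[\S\S3, 5]{T}. An example is given in
\S\ref{sec:example}.

In \S\ref{sec:generic} we move by short rational steps in these two groups, and
obtain in the limit a generic point with a divergent trajectory. The criterion
\cite[Theorem 4.13]{W1}, which \cite{T} quotes at this stage, is not needed.

For almost $\Q$-simple $G$, the existence proof uses only basic structure theory
\cite{Bor} and Minkowski's convex body theorem. Products require two more
classical facts, Lemmas \ref{lem:rado} and \ref{lem:aniso}.

\section{An Almost $\Q$-Split Conjugate}\label{sec:split}

Conjugating $A$ in $G$ affects neither the hypotheses nor the conclusions above.
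So we may assume that $T$ contains a maximal $\Q$-split torus $S$, and we may move
$\fa$ by the Weyl group $W$ of $T$. Let $\fs\subset\ft\subset\fg$ be the Lie
algebras of $S\subset T\subset G$. The Killing form
$\langle x,y\rangle=\tr(\ad x\ad y)$ is a $W$-invariant inner product on $\ft$.
Orthogonal complements are taken in $\ft$, and $\pi:\ft\to\fs$ is the orthogonal
projection. In the terminology of \cite{T}, $A$ is \textbf{almost $\Q$-split} if
$\pi$ is injective on $\fa$.

The factors $G_i$ give $\fg=\bigoplus\fg_i$, with projections $p_i$. They also
give orthogonal decompositions $\ft=\bigoplus\ft_i$ and $\fs=\bigoplus\fs_i$, and
a product decomposition $W=\prod W_i$. Each $p_i$ commutes with $\pi$. Put
$r_i=\dim\fs_i=\rk G_i$.

Write $\fg=\bigoplus_\beta\fg^\beta$ for the decomposition into weight spaces of
$\fs$, the weight $0$ included. Each $\fg^\beta$ is defined over $\Q$ and is
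invariant under $T$. For $h\in\fs$ set
\[
\fu_h=\bigoplus_{\beta(h)>0}\fg^\beta,\qquad U_h=\exp\fu_h,
\]
and let $\fg(h)$ be the Lie algebra generated by $\fu_h$ and $\fu_{-h}$. This
section establishes the following.

\begin{thm}\label{thm:position}
Assume \eqref{eq:main}. Then $\pi$ is injective on $w\fa$ for some $w\in W$. If
also $\dim A<\rk N$, then we can choose such a $w$, and an $h\in\fs$ orthogonal to
$w\fa$, with $\pi(w\fa)\cap\fg(h)\neq0$.
\end{thm}

\begin{lem}\label{lem:ideal}
For $h\in\fs$, the algebra $\fg(h)$ is the sum of those $\fg_i$ with $p_ih\ne0$.
\end{lem}

\begin{proof}
It is normalized by $\fu_h$, by $\fu_{-h}$ and by the centralizer of $h$, and
these span $\fg$. So it is an ideal. Being defined over $\Q$, it is a sum of some
of the $\fg_i$. Finally, $\fu_h+\fu_{-h}=[h,\fg]=\bigoplus_i[p_ih,\fg_i]$, and the
$i$-th summand is nonzero exactly when $p_ih\neq0$.
\end{proof}

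\begin{lem}\label{lem:reflect}
If $\fb\subset\ft_i$ is a subspace with $\dim\fb\le r_i$, then $\pi$ is injective
on $w\fb$ for some $w\in W_i$.
\end{lem}

\begin{proof}
Move $\fb$ by $W_i$ so that $\dim(\fb\cap\fs^\perp)$ is least, and suppose that
$0\ne z\in\fb\cap\fs^\perp$. Then $\dim\pi\fb<r_i$, so some nonzero $h\in\fs_i$ is
orthogonal to $\fb$. By Lemma \ref{lem:ideal}, $\fu_h+\fu_{-h}$ generates $\fg_i$,
so it does not commute with $z$. Hence some root $\alpha$ of $\ft_i$ in $\fg_i$
has $\alpha(h)\ne0$ and $\alpha(z)\ne0$.

Let $\sigma x=x-\alpha(x)\alpha^\vee$ be the reflection in $\alpha$. Since
$\alpha(h)\neq0$, we have $\langle\alpha^\vee,h\rangle\ne0$. If $x\in\fb$ and
$\sigma x\in\fs^\perp$, then
\[
0=\langle\sigma x,h\rangle=-\alpha(x)\langle\alpha^\vee,h\rangle,
\]
so $\alpha(x)=0$ and $\sigma x=x$. Thus $\sigma\fb\cap\fs^\perp$ is a subspace of
$\fb\cap\fs^\perp$ that does not contain $z$. This contradicts minimality.
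\end{proof}

For almost $\Q$-simple $G$ the two lemmas already prove Theorem
\ref{thm:position}, since $\fg(h)=\fg$ for every nonzero $h\in\fs$. For products
we use Rado's theorem \cite{R}: finitely many subspaces of a vector space have
linearly independent representatives if, for each $k$, any $k$ of them span a
space of dimension at least $k$.

\begin{lem}\label{lem:rado}
Let $F_1,\dots,F_r$ be subspaces of a finite-dimensional real vector space $F$.
Suppose that $\sum_{j\in J}F_j$ has codimension at most $r-|J|$ for every
$J\subset\{1,\dots,r\}$. Then there are $\varphi_j\in F_j$ which span $F$.
\end{lem}

\begin{proof}
Taking $J=\emptyset$ gives $\dim F\le r$. Rado's theorem, applied to the spaces
$F_j\oplus\R^{r-\dim F}$, gives a basis of $F\oplus\R^{r-\dim F}$. Project it to
$F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:position}]
Take $F=\fa^*$ and $r=\sum r_i$. Let the list $F_1,\dots,F_r$ consist of $r_i$
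copies of $\{\langle y,\cdot\rangle|_\fa:y\in\ft_i\}$ for each $i$. Given $J$, let
$\fn$ be the sum of those $\fg_i$ for which $J$ contains no copy. The annihilator
of $\sum_{j\in J}F_j$ is $\fa\cap\fn$, and \eqref{eq:main} gives
$\dim(\fa\cap\fn)\le\sum_{\fg_i\subset\fn}r_i\le r-|J|$. So Lemma \ref{lem:rado}
provides subspaces $Y_i\subset\ft_i$ with
\begin{equation}\label{eq:transversal}
\dim Y_i\le r_i,\qquad \fa\cap(Y_1+\dots+Y_\ell)^\perp=0.
\end{equation}

We replace the $Y_i$, one at a time, by Weyl translates of the $\fs_i$. Fix $i$
and put $\fc=\fa\cap(\sum_{j\ne i}Y_j)^\perp$. As $\fc\cap Y_i^\perp=0$, we have
$\dim\fc\le r_i$, and $p_i$ is injective on $\fc$. Choose $\fb$ with
$p_i\fc\subset\fb\subset p_i\fa$ and $\dim\fb=\min(r_i,\dim p_i\fa)$. By Lemma
\ref{lem:reflect}, $\pi$ is injective on $w_i\fb$ for some $w_i\in W_i$. Then no
nonzero element of $\fc$ is orthogonal to $w_i^{-1}\fs_i$, so
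\eqref{eq:transversal} remains true with $Y_i=w_i^{-1}\fs_i$.

After all the replacements, \eqref{eq:transversal} says that $\pi$ is injective on
$w\fa$, where $w=w_1\cdots w_\ell$. Put $\fd=\pi(w\fa)$. Since
$p_i\fd=\pi(w_ip_i\fa)$, the choice of $\fb$ at step $i$ also gives
\begin{equation}\label{eq:nonzero}
p_i\fd\neq0\qquad\text{whenever $r_i>0$ and $p_i\fa\ne0$.}
\end{equation}

Now assume $\dim A<\rk N$, and let $I=\{i:\fs_i\not\subset\fd\}$. For $i\in I$ the
map $p_i$ is nonzero on $\fs\cap\fd^\perp$. So a generic $h\in\fs\cap\fd^\perp$
has $p_ih\neq0$ for all $i\in I$. This $h$ is orthogonal to $w\fa$, and
$\fg(h)\supset\fg_i$ for $i\in I$. Because
$\dim\fd<\rk N=\sum_{p_i\fa\ne0}r_i$, some $j\in I$ has $p_j\fa\neq0$. Also
$r_j>0$, as $j\in I$. By \eqref{eq:nonzero} there is $y\in\fd$ with $p_jy\ne0$.
Then $y-\sum_{i\notin I}p_iy$ is a nonzero element of $\fd\cap\fg(h)$.
\end{proof}

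\section{Invariant Rational Subspaces}\label{sec:subspaces}

Here we prove the divergence estimate, and Theorem \ref{thm:div} with it. Passing
to a subgroup of finite index, we may assume that $\Ad\Gamma$ preserves a lattice
$\Lambda\subset\fg(\Q)$. Fix a Euclidean norm on $\fg$ extending the one on $\ft$,
and put
\[
\delta(g)=\min\{\|\Ad(g)x\|:0\ne x\in\Lambda\}.
\]
This is a positive continuous function on $G/\Gamma$. Hence $Ag\Gamma$ diverges if
$\delta(\exp(a)g)\to0$ as $a\to\infty$ in $\fa$.

\begin{prop}\label{prop:uniform}
Suppose that $\pi$ is injective on $\fa$ and that $h\in\fs$ is orthogonal to
$\fa$. Then for each $q\in G(\Q)$,
\[
\sup_{u\in U_h\cup U_{-h}}\delta(\exp(a)uq)\to0\qquad
\text{as $a\to\infty$ in $\fa$.}
\]
\end{prop}

\begin{proof}
By symmetry it suffices to treat $U_h$. Let $\mathcal E$ be the finite set of
nonzero subspaces $E\subset\fg$ which are sums of weight spaces $\fg^\beta$ and
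satisfy $[\fu_h,E]\subset E$. Put $\tau_E(a)=\tr(\ad a|_E)$. We claim that for
each nonzero $a\in\fa$, some $E\in\mathcal E$ has $\tau_E(a)<0$.

Let $x=h-\varepsilon\pi(a)\in\fs$, with $\varepsilon>0$ so small that
$\fu_h\subset\fu_x$. Let $c_1>\dots>c_m$ be the eigenvalues of $\ad x$, and let
$E_j$ be the sum of the first $j$ eigenspaces. Then $[\fu_x,E_j]\subset E_j$, so
$E_j\in\mathcal E$ for $j\geq1$. The trace of $\ad a$ on the $j$-th eigenspace is
$\tau_{E_j}(a)-\tau_{E_{j-1}}(a)$, where $E_0=0$. Also $\tau_{E_m}=\tau_\fg=0$.
Summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{j=1}^{m-1}(c_j-c_{j+1})\,\tau_{E_j}(a)=\tr(\ad x\ad a)
=-\varepsilon\|\pi(a)\|^2<0,
\end{equation}
and the claim follows.

By compactness of the unit sphere of $\fa$, there is $\eta>0$ such that every
$a\in\fa$ satisfies $\tau_E(a)\le-\eta\|a\|$ for some $E\in\mathcal E$. Since $E$
is defined over $\Q$, the group $E\cap\Ad(q)\Lambda$ is a lattice in $E$. For
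$u\in U_h$, the map $\Ad(\exp(a)u)$ preserves $E$ and has determinant
$e^{\tau_E(a)}$ on it. Minkowski's theorem now gives
\[
\delta(\exp(a)uq)\le C_q\,e^{-\eta\|a\|/\dim\fg},
\]
with $C_q$ independent of $a$ and $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:div}]
If \eqref{eq:main} holds, apply Theorem \ref{thm:position} and then Proposition
\ref{prop:uniform} with $h=0$ and $q=e$.

The converse is a theorem of Weiss \cite[Corollary 2]{W2}: a subgroup of $T$ with
a divergent trajectory has dimension at most $\rk G$. To apply it to a $\Q$-factor
$L$, note that $G/\Gamma$ maps properly to a product
$\bar L/\Gamma_1\times\bar L'/\Gamma_2$ of arithmetic quotients. Here $\bar L$ and
$\bar L'$ are the adjoint groups of $L$ and of its complementary factor. The group
$A\cap L$ acts trivially on the second quotient, so it has a divergent trajectory
in the first.
\end{proof}

\section{A Special Case of Theorem \ref{thm:main}}\label{sec:example}

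The subspaces of \S\ref{sec:subspaces} are easy to see in the test case treated in
\cite[\S4]{T}. This section is only an illustration.

\begin{example}
Take $G=\SL_4(\R)$, $\Gamma=\SL_4(\Z)$ and $\fa=\{\diag(s,-s,t,-t)\}$. The element
$h=\diag(1,1,-1,-1)$ is orthogonal to $\fa$. The algebra $\fu_h$ is the upper
right $2\times2$ block, and $\ad\fa$ has trace zero on it. Adjoining to $\fu_h$
one of the matrix units $e_{12},e_{21},e_{34},e_{43}$ gives four rational
$U_h$-invariant subspaces, with traces $2s,-2s,2t,-2t$. One of these traces equals
$-2\max(|s|,|t|)$, which yields the estimate of Proposition \ref{prop:uniform}.
As $\fg(h)=\fg$, the next section produces a divergent trajectory $Ag\Gamma$ with
$g$ outside any given countable family of proper subvarieties of $G$.
\end{example}

\section{Generic Points and Divergent Trajectories}\label{sec:generic}

We now prove Theorem \ref{thm:main}, starting with the construction of the
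trajectory.

\begin{prop}\label{prop:generic}
Suppose that $\pi$ is injective on $\fa$ and that $0\ne h\in\fs$ is orthogonal to
$\fa$. Let $H$ be the connected Lie subgroup of $G$ with Lie algebra $\fg(h)$, and
let $\mathcal F$ be a countable set of real analytic functions on $H$. Then there
is $g\in H$ such that $Ag\Gamma$ diverges, and every $f\in\mathcal F$ with
$f(g)=0$ vanishes on all of $H$.
\end{prop}

\begin{proof}
Let $\mathcal X$ be the union of a rational basis of $\fu_h$ and one of
$\fu_{-h}$. Its elements act on functions by
$(Xf)(y)=\frac{d}{dt}f(\exp(tX)y)|_{t=0}$. Enlarge $\mathcal F$ to a countable set
$\{f_1,f_2,\dots\}$ closed under these derivatives. Let $X_1,X_2,\dots$ run through
$\mathcal X$ periodically, and fix a metric on $H$.

We construct points $q_k\in H\cap G(\Q)$, compact neighborhoods
$\Omega_k\subset H$ of $q_k$, and increasing numbers $R_k\ge k$. They will satisfy
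the following for all $k\ge1$, where $a$ ranges over $\fa$.
\begin{enumerate}
\item[(a)] $\delta(\exp(a)uq_k)<1/k$ if $u\in U_h\cup U_{-h}$ and $\|a\|\ge R_k$.
\item[(b)] $\Omega_{k+1}\subset\Omega_k$, and $\Omega_{k+1}$ has diameter at most
$1/k$.
\item[(c)] $\delta(\exp(a)y)<1/k$ if $y\in\Omega_{k+1}$ and
$R_k\le\|a\|\le R_{k+1}$.
\item[(d)] If $j\le k$ and $(X_kf_j)(q_k)\ne0$, then $f_j$ has no zero in
$\Omega_{k+1}$.
\end{enumerate}
Start with $q_1=e$ and any $\Omega_1$. Whenever $q_k$ has been chosen, Proposition
\ref{prop:uniform} supplies $R_k$ as in (a).

For all small $t\neq0$, the point $\exp(tX_k)q_k$ is interior to $\Omega_k$ and is
not a zero of any of the finitely many $f_j$ in (d). Fix such a $t\in\Q$, and call
this point $q_{k+1}$. It is rational because $X_k$ is rational and nilpotent.
Choose $R_{k+1}$. By (a), the inequality in (c) holds at $y=q_{k+1}$, and it
involves only a compact set of $a$. So any small enough compact neighborhood
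$\Omega_{k+1}$ of $q_{k+1}$ satisfies (b), (c) and (d).

By (b), the $q_k$ converge to a point $g\in\bigcap_k\Omega_k$. By (c), $Ag\Gamma$
diverges.

Suppose that $f_j(g)=0$. Then (d) forces $(X_kf_j)(q_k)=0$ for all $k\ge j$. Given
$X\in\mathcal X$, let $k\to\infty$ through the indices with $X_k=X$. We get
$(Xf_j)(g)=0$. Since $Xf_j$ is again in our list, the argument can be repeated, so
all iterated $\mathcal X$-derivatives of $f_j$ vanish at $g$. But $\mathcal X$
generates the Lie algebra of $H$, so the whole Taylor series of $f_j$ at $g$ is
zero. As $H$ is connected, $f_j=0$.
\end{proof}

The next lemma is needed only when $G$ is not almost $\Q$-simple. It rests on the
compactness criterion of \cite{BH,MT}: if a connected reductive $\Q$-group $M$
contains no non-trivial $\Q$-split torus, then $M(\R)/M(\Z)$ is compact.

\begin{lem}\label{lem:aniso}
Let $z\in\fs^\perp$, and let $\omega$ be a nonzero rational vector in a
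$\Q$-representation of $G$. Then $\{\exp(tz)\omega:t\in\R\}$ is bounded away
from~$0$.
\end{lem}

\begin{proof}
The centralizer of $S$ is an almost direct product $SM$, with $M$ as in the
criterion \cite{Bor}. Let $\fm$ be the Lie algebra of $M$. Since $M$ has no
non-trivial $\Q$-characters, $\fm$ acts with trace zero on every $\fg^\beta$. So
$\fm$ is orthogonal to $\fs$ for the Killing form. As $z\in\fs\oplus\fm$ is also
orthogonal to $\fs$, we get $z\in\fm$. The nonzero vectors $M(\Z)\omega$ lie in a
lattice, and $M(\R)=K\,M(\Z)$ with $K$ compact. Hence $M(\R)\omega$ is bounded
away from $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume \eqref{eq:main} and $\dim A<\rk N$. By Theorem \ref{thm:position} we may
assume that $\pi$ is injective on $\fa$, and that there are $h\in\fs$ orthogonal
to $\fa$ and $a\in\fa$ with $0\neq\pi(a)\in\fg(h)$. Let $H$ be as in Proposition
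\ref{prop:generic}. It is semisimple by Lemma \ref{lem:ideal}.

Up to isomorphism there are countably many pairs $(\varrho,v)$, where
$\varrho:G\to\GL(V)$ is a $\Q$-representation and $0\ne v\in V(\Q)$. For each pair
let $V^-$ be the sum of the eigenspaces of $a$ with negative eigenvalue. Let
$\mathcal F$ consist of the coordinates of all the maps
\[
H\to V/V^-,\qquad y\mapsto\varrho(y)v+V^-,
\]
and take $g$ from Proposition \ref{prop:generic}. Then $Ag\Gamma$ diverges.

Suppose that the divergence is obvious. Then, for some pair,
$\varrho(\exp(ka)g)v\to0$ along a sequence of integers $k\to+\infty$. Since $a$
acts diagonalizably with real eigenvalues, $\varrho(g)v\in V^-$. By the choice of
$g$, the whole span $V'$ of $\varrho(H)v$ lies in $V^-$.

Now $V'$ is the $\fg(h)$-module generated by $v$, so it is defined over $\Q$. Let
$\omega\in\bigwedge^{\dim V'}V$ be the wedge of a rational basis of $V'$. Since
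$V'\subset V^-$, we have $\exp(ta)\omega\to0$ as $t\to+\infty$. On the other hand,
the connected semisimple group $H$ preserves $V'$, and so it fixes $\omega$. If
$G$ is almost $\Q$-simple, then $\exp(ta)\in H$, and this is already a
contradiction. In general $\exp(t\pi(a))\in H$, so
\[
\exp\bigl(t(a-\pi(a))\bigr)\omega=\exp(ta)\omega\to0,
\]
which contradicts Lemma \ref{lem:aniso}. This proves existence.

Finally, we show that the hypotheses are necessary. If \eqref{eq:main} fails,
there are no divergent trajectories, by Theorem \ref{thm:div}. The remaining case
is $\dim A=\rk N$. As in the proof of Theorem \ref{thm:div}, a divergent
trajectory then maps to a divergent trajectory in an arithmetic quotient of the
adjoint group $\bar N$. By \cite[Theorem 1.3]{ST}, every divergent trajectory is
obvious when the dimension of the acting group equals the $\Q$-rank. The
representations which witness this pull back from $\bar N$ to $G$.
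\end{proof}

\begin{thebibliography}{KMWW}

\bibitem[Bor]{Bor} A. Borel, \emph{Linear Algebraic Groups}, 2nd ed., Graduate
Texts in Math. 126, Springer, 1991.

\bibitem[BH]{BH} A. Borel and Harish-Chandra, \emph{Arithmetic subgroups of
algebraic groups}, Ann. of Math. 75 (1962), 485--535.

\bibitem[C]{C} J. W. S. Cassels, \emph{An Introduction to Diophantine
Approximation}, Cambridge University Press, 1957.

\bibitem[D]{D} S. G. Dani, \emph{Divergent trajectories of flows on homogeneous
spaces and Diophantine approximation}, J. Reine Angew. Math. 359 (1985), 55--89.

\bibitem[Kh]{Kh} A. Khintchine, \emph{\"Uber eine Klasse linearer diophantischer
Approximationen}, Rend. Circ. Mat. Palermo 50 (1926), 170--195.

\bibitem[KMW]{KMW} D. Kleinbock, N. Moshchevitin and B. Weiss, \emph{Singular
vectors on manifolds and fractals}, arXiv:1912.13070.

\bibitem[KMWW]{KMWW} D. Kleinbock, N. Moshchevitin, J. Warren and B. Weiss,
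\emph{Singularity, weighted uniform approximation, intersections and rates},
arXiv:2409.15607.

\bibitem[MT]{MT} G. D. Mostow and T. Tamagawa, \emph{On the compactness of
arithmetically defined homogeneous spaces}, Ann. of Math. 76 (1962), 446--463.

\bibitem[R]{R} R. Rado, \emph{A theorem on independence relations}, Quart. J.
Math. 13 (1942), 83--89.

\bibitem[ST]{ST} O. N. Solan and N. Tamam, \emph{On topologically big divergent
trajectories}, arXiv:2201.04221.

\bibitem[T]{T} N. Tamam, \emph{Existence of non-obvious divergent trajectories in
homogeneous spaces}, arXiv:1909.09205.

\bibitem[TW]{TW} G. Tomanov and B. Weiss, \emph{Closed orbits for actions of
maximal tori on homogeneous spaces}, Duke Math. J. 119 (2003), 367--392.

\bibitem[W1]{W1} B. Weiss, \emph{Divergent trajectories on noncompact parameter
spaces}, Geom. Funct. Anal. 14 (2004), 94--149.

\bibitem[W2]{W2} B. Weiss, \emph{Divergent trajectories and $\Q$-rank}, Israel J.
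Math. 152 (2006), 221--227.

\end{thebibliography}

\end{document}
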